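\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\fH}{\mathfrak H}
\newcommand{\sE}{\mathsf E}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\arctanh}{arctanh}
\DeclareMathOperator{\Img}{Im}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Spectral subspaces under $J$-self-adjoint perturbations]
{A commutator proof of the bounds on spectral subspaces under
$J$-self-adjoint perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

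\begin{abstract}
Let $L=A+V$, where $A$ is a self-adjoint operator whose spectrum has two
separated parts and $V$ is bounded, off-diagonal, and $J$-self-adjoint.
Albeverio, Motovilov, and Shkalikov proved that, below an explicit
threshold for $\|V\|$, the operator $L$ is similar to a self-adjoint one,
and they bounded the motion of the spectrum and of the spectral subspaces.
We give a short proof of their theorem, with the same constants, in which
no Riccati equation has to be solved. It consists of one norm estimate for
the $J$-unitary operators commuting with $L$, applied twice. As an
independent complement, we show that similarity persists as long as
$\|V\|$ is less than half the distance between the two parts of the
spectrum, however they interlace.
\end{abstract}

\maketitle

\section{Introduction}

Consider a self-adjoint operator $A$, bounded or not, on a complex Hilbert
space $\fH$, and suppose that
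\[
\spec(A)=\sigma_0\cup\sigma_1,\qquad d=\dist(\sigma_0,\sigma_1)>0.
\]
Let $\fH_0$ and $\fH_1$ be the corresponding spectral subspaces, and let
$J$ equal $I$ on $\fH_0$ and $-I$ on $\fH_1$. We perturb $A$ by a bounded
operator $V$ that is off-diagonal ($JV=-VJ$) and $J$-self-adjoint
($V^*=JVJ$). One would like to know whether $L=A+V$ is similar to a
self-adjoint operator, and how far its spectrum and spectral subspaces are
from those of $A$.

Two dispositions of the spectrum are considered, each with its own
constant $\delta$:
\begin{enumerate}
\item[(G)] nothing more is assumed about $\sigma_0$ and $\sigma_1$, and
$\delta=2d/\pi$;
\item[(S)] the convex hull of one of the two sets does not meet the other
set, and $\delta=d$.
\end{enumerate}
Case (S) covers subordinated sets as well as a set lying in a finite gap
of the other. The main theorem of Albeverio, Motovilov, and Shkalikov
\cite[Theorem~5.8]{AMS} says that for $\|V\|<\delta/2$ the operator $L$ is
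similar to a self-adjoint one, that its spectrum lies within distance
$k\|V\|$ of $\spec(A)$, and that the operator angles $\Theta_j$ between
the unperturbed and perturbed spectral subspaces satisfy
$\tan\Theta_j\le k$. Here
\begin{equation}\label{k}
k=\tanh\Bigl(\frac12\arctanh\frac{2\|V\|}{\delta}\Bigr)<1.
\end{equation}
Earlier results for subordinated spectra are in \cite{AL,MenS}; for other
conditions of this kind see \cite{Ves}.

The proof in \cite{AMS} begins by constructing the perturbed subspaces. It
inverts a Sylvester operator with unbounded coefficients and solves an
operator Riccati equation by the contraction principle. It then uses the
equivalence of weak and strong solutions to treat the adjoint equation,
block diagonalizes $L$, and transforms the blocks into self-adjoint
operators. Albeverio, Motovilov, and Tretter \cite{AMT} derived the angle
bound in case (S) a second time, from a posteriori estimates. Those
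estimates presuppose a maximal uniformly positive reducing subspace, and
they rest on the same Riccati equation and block diagonalization.

Our starting point is instead the following observation. If a bounded
operator $U$ commutes with $L$ and $U^*JU=J$, then its diagonal part $D$
and its off-diagonal part $X$ satisfy
\begin{equation}\label{two}
AX-XA=DV-VD,\qquad D^*D=I+X^*X.
\end{equation}
The first identity gives $\delta\|X\|\le2\|V\|\,\|D\|$ and the second
gives $\|D\|^2=1+\|X\|^2$. For $\|V\|<\delta/2$ these two relations bound
$\|U\|$. Taking $U=e^{itL}$ we find that $L$ generates a bounded group, so
it is similar to a self-adjoint operator. Taking for $U$ the difference of
the two spectral projections of $L$ we obtain exactly the constant
\eqref{k}.

Thus we only estimate operators that are already known to exist. There is
no fixed point argument and no solvability theory, even for the Sylvester
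equation. The one estimate we share with \cite{AMS} is the classical
Sylvester inequality. We need it only as an a priori bound, and we prove
it in full. Apart from that we use the spectral theorem, Stone's theorem,
a Banach limit, and the fact that a bounded perturbation of a group
generator is a group generator.

Several devices below are classical. Averaging an inner product over a
bounded group is due to Sz.-Nagy \cite{SN47}. The passage from a bounded
commutative group of $J$-unitary operators to an invariant pair of
definite subspaces goes back to Phillips \cite{Ph}. Estimating an angle
through the reflection in the perturbed subspace is the idea of the
Davis--Kahan $\sin2\Theta$ theorem \cite{DK}. What appears to be new is
the bound drawn from \eqref{two} and its use for both the existence and
the position of the perturbed subspaces.

Section~\ref{SecSyl} contains the Sylvester inequality and
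Section~\ref{SecU} the bound on $U$. The theorem of \cite{AMS} is stated
and proved in Section~\ref{SecMain}. Section~\ref{SecHalf} is not part of
that proof. It answers a question left open in \cite{AMS} about the range
$d/\pi\le\|V\|<d/2$.

We end with some notation. We write $[x,y]=(Jx,y)$, and $O_r(\sigma)$ is
the closed $r$-neighborhood of $\sigma$ in $\bbC$. The diagonal and
off-diagonal parts of an operator $U$ are $\frac12(U+JUJ)$ and
$\frac12(U-JUJ)$. A bounded operator $U$ \emph{commutes with} $L$ if it
maps $\Dom(L)$ into itself and $LU=UL$ there. An operator is similar to a
self-adjoint one precisely when it is self-adjoint in an equivalent inner
product. Its spectral subspaces are then given by the spectral theorem,
and by Stone's formula they do not depend on the choice of that product.
The operator angle between $\fH_j$ and a closed subspace $\fH_j'$ is
\[
\Theta(\fH_j,\fH_j')=\arcsin\sqrt{I-P_jP_j'|_{\fH_j}}\,,
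\]
where $P_j$ and $P_j'$ are the projections onto these subspaces that are
orthogonal in the original inner product.

\section{Operator Sylvester inequality}\label{SecSyl}

We first fix the assumptions on the unperturbed operator.

\begin{hypothesis}\label{HA}
The operator $A=A_0\oplus A_1$ is self-adjoint on $\fH=\fH_0\oplus\fH_1$,
and the sets $\sigma_j=\spec(A_j)$ are at distance $d>0$. Either
\begin{enumerate}
\item[(G)] $\delta=2d/\pi$, or
\item[(S)] $\conv(\sigma_j)\cap\sigma_{1-j}=\emptyset$ for $j=0$ or
$j=1$, and $\delta=d$.
\end{enumerate}
\end{hypothesis}

The next lemma is well known \cite{DK,BDM,BDK}. The Fourier method in case
(G) is that of Bhatia, Davis, and McIntosh \cite{BDM}, and the kernel is
the extremal function of Sz.-Nagy \cite{SN53}.

\begin{lemma}\label{LSyl}
Assume Hypothesis~\ref{HA}. Let $X$ be a bounded off-diagonal operator
mapping $\Dom(A)$ into itself, and let $AX-XA=Y$ on $\Dom(A)$ with $Y$
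bounded. Then $\delta\|X\|\le\|Y\|$.
\end{lemma}

\begin{proof}
The compressions of $A$, $X$, $Y$ by the spectral projection
$E_n=\sE_A([-n,n])$ satisfy the same equation, and $\|E_nXE_n\|\to\|X\|$.
Shrinking the sets $\sigma_j$ preserves (S) and does not decrease $d$. So
we may assume that $A$ is bounded.

\emph{Case} (S). After relabeling and a shift of $A$, we have
$\conv(\sigma_0)=[-a,a]$ and $\|A_1^{-1}\|\le(a+d)^{-1}$. The two blocks
of $X$ satisfy
\[
X_{10}=A_1^{-1}(X_{10}A_0+Y_{10}),\qquad
X_{01}=(A_0X_{01}-Y_{01})A_1^{-1}.
\]
Hence $(a+d)\|X\|\le a\|X\|+\|Y\|$.

\emph{Case} (G). Rescale so that $d=1$, and consider the odd function
\[
f(t)=\frac{\sin t}{2}\int_0^\infty e^{-|t|y}\tanh\frac{\pi y}{2}\,dy,
\qquad t\ne0.
\]
Since $\int_0^\infty e^{-ty}|\sin t|\,dt=(1+y^2)^{-1}\coth(\pi y/2)$, we
have $\int_\bbR|f|=\pi/2$. Recall that, with $n$ running over the odd
positive integers and $c\ge0$,
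\[
\tanh\frac{\pi y}2=\frac4\pi\sum_n\frac{y}{y^2+n^2},\qquad
\int_0^\infty\frac{y^2\,dy}{(y^2+n^2)(y^2+c^2)}=\frac{\pi}{2(n+c)}.
\]
Integrating first in $t$, we obtain for $s\ge1$
\begin{align*}
\int_\bbR f(t)\sin st\,dt
&=\frac12\int_0^\infty\Bigl(\frac{y}{y^2+(s-1)^2}
-\frac{y}{y^2+(s+1)^2}\Bigr)\tanh\frac{\pi y}2\,dy\\
&=\sum_n\Bigl(\frac1{n+s-1}-\frac1{n+s+1}\Bigr)=\frac1s.
\end{align*}
Thus $\int_\bbR f(t)e^{ist}dt=i/s$ for $|s|\ge1$. It follows that
\begin{equation}\label{rep}
iX=\int_\bbR f(t)\,e^{itA}(AX-XA)e^{-itA}\,dt.
\end{equation}
Indeed, if $\spec(A)$ is finite, then $X$ is a sum of blocks
$\sE_A(\{\lambda\})X\sE_A(\{\mu\})$ with $|\lambda-\mu|\ge1$, and on each
block \eqref{rep} is the scalar identity with $s=\lambda-\mu$. In general,
approximate $A_j$ in norm by self-adjoint operators with finite spectrum
in $\sigma_j$ and use dominated convergence. By \eqref{rep},
$\|X\|\le\frac\pi2\|Y\|$.
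\end{proof}

\section{$J$-unitary operators commuting with $L$}\label{SecU}

We now bring in the perturbation.

\begin{hypothesis}\label{HV}
In addition to Hypothesis~\ref{HA}, let $B:\fH_1\to\fH_0$ be bounded, and
put
\[
J=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\quad
V=\begin{pmatrix}0&B\\-B^*&0\end{pmatrix},\quad
L=A+V,\quad\Dom(L)=\Dom(A).
\]
\end{hypothesis}

Then $L^*=A-V=JLJ$, so $[Lx,y]=[x,Ly]$ for $x,y\in\Dom(A)$. When
$\|V\|<\delta/2$ we set
\begin{equation}\label{M}
q=\frac{2\|V\|}{\delta},\qquad M=\sqrt{\frac{1+q}{1-q}}=e^{\arctanh q}.
\end{equation}
In this notation the constant \eqref{k} is $k=(M-1)/(M+1)$.

\begin{lemma}\label{LU}
Assume Hypothesis~\ref{HV} and $\|V\|<\delta/2$. If a bounded operator $U$
commutes with $L$ and $U^*JU=J$, then $\|U\|\le M$.
\end{lemma}

\begin{proof}
Let $D$ and $X$ be the diagonal and off-diagonal parts of $U$. Both map
$\Dom(A)$ into itself. The off-diagonal part of the identity $AU-UA=UV-VU$
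is $AX-XA=DV-VD$, so $\|X\|\le q\|D\|$ by Lemma~\ref{LSyl}. The diagonal
part of the identity $(D-X)^*(D+X)=JU^*JU=I$ is $D^*D-X^*X=I$. Hence
$\|D\|^2\le1+q^2\|D\|^2$, and
\[
\|U\|\le(1+q)\|D\|\le\frac{1+q}{\sqrt{1-q^2}}=M.\qedhere
\]
\end{proof}

\section{Variation of the spectrum and of the spectral subspaces}
\label{SecMain}

We can now prove \cite[Theorem~5.8]{AMS}, treating cases (G) and (S)
together.

\begin{theorem}\label{Main}
Assume Hypothesis~\ref{HV} and $\|V\|<\delta/2$. Let $k$ be given by
\eqref{k}, and let $r=k\|V\|$. Then:
\begin{enumerate}
\item[(i)] $L$ is similar to a self-adjoint operator; in particular, its
spectrum is real.
\item[(ii)] $\spec(L)$ is the union of two disjoint closed sets
$\sigma_j'\subset O_r(\sigma_j)$, $j=0,1$. The parts of $L$ in the
corresponding spectral subspaces $\fH_j'$ are similar to self-adjoint
operators.
\item[(iii)] The angles $\Theta_j=\Theta(\fH_j,\fH_j')$ satisfy
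\[
\tan\Theta_j\le\tanh\Bigl(\frac12\arctanh\frac{2\|V\|}{\delta}\Bigr),
\qquad j=0,1.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: the lemma applied to the group.} Since $V$ is bounded, $iL$
generates a strongly continuous group $U_t=e^{itL}$, which commutes with
$L$. For $x,y\in\Dom(A)$ the derivative of $[U_tx,U_ty]$ vanishes, so
$U_t^*JU_t=J$. Lemma~\ref{LU}, applied to $U_t$ and $U_{-t}$, gives
\[
M^{-1}\|x\|\le\|U_tx\|\le M\|x\|,\qquad t\in\bbR,\ x\in\fH.
\]
Fix a translation-invariant mean (a Banach limit) on the bounded
continuous functions on $\bbR$, and let $\langle x,y\rangle$ be the mean
of $t\mapsto(U_tx,U_ty)$. This is an equivalent inner product in which
every $U_t$ is unitary. By Stone's theorem $L$ is self-adjoint in it. This
proves (i).

\smallskip
\emph{Step 2: the lemma applied to an involution.} Define $T$ by
$\langle Tx,y\rangle=[x,y]$. This operator is bounded, boundedly
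invertible, and self-adjoint in $\langle\cdot,\cdot\rangle$. It commutes
with $U_t$, because $U_t$ preserves both forms. Hence $S=\sign T$ is a
$\langle\cdot,\cdot\rangle$-self-adjoint involution that commutes with
every $U_t$, and so with $L$. The subspaces
\[
\fH_0'=\Ker(S-I),\qquad\fH_1'=\Ker(S+I)
\]
therefore reduce $L$, and the parts $L_j$ of $L$ in them are self-adjoint
in $\langle\cdot,\cdot\rangle$.

From here on, norms and adjoints refer to the original inner product. Put
$G=JS$. Then $(Gx,x)=\langle TSx,x\rangle\ge0$, so $G=G^*\ge0$ and
$S^*JS=G^*S=GS=J$. By Lemma~\ref{LU}, $\|G\|=\|S\|\le M$. Since
$G^{-1}=SJ=JGJ$, we get $\spec(G)\subset[M^{-1},M]$. Consequently the
operator $K=(I-G)(I+G)^{-1}$ satisfies
\begin{equation}\label{K}
\|K\|\le\frac{M-1}{M+1}=k,\qquad JKJ=(I-G^{-1})(I+G^{-1})^{-1}=-K.
\end{equation}

\smallskip
\emph{Step 3: reading off the bounds.} Let $W=I+G$, so that $2W^{-1}=I+K$.
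From $WS=S+J=JW$ we get
\[
\fH_j'=W^{-1}\fH_j=(I+K)\fH_j.
\]
By \eqref{K}, this is the graph of the operator
$K_j=K|_{\fH_j}:\fH_j\to\fH_{1-j}$. For a graph one has
$P_jP_j'|_{\fH_j}=(I+K_j^*K_j)^{-1}$, and hence
$\tan\Theta_j=(K_j^*K_j)^{1/2}\le k$.

Next, $G$ maps $\Dom(A)$ into itself, and $GL=JLS=(A-V)G$ there. Therefore
\[
WL=AW+V(I-G)=ZW\ \text{ on }\Dom(A),\qquad\text{where }Z=A+VK.
\]
Any $z$ with $|\Img z|>\|V\|$ lies in the resolvent sets of both $L$ and
$Z$. So $W(L-z)^{-1}=(Z-z)^{-1}W$, which means that $WLW^{-1}=Z$, domains
included. The operator $VK$ is diagonal and $\|VK\|\le r$. Thus $L_j$ is
similar to $A_j+VK|_{\fH_j}$, and the Neumann series gives
\[
\sigma_j':=\spec(L_j)\subset O_r(\sigma_j).
\]
These two sets are disjoint, because $2r<d$. As $L=L_0\oplus L_1$ with
respect to $\langle\cdot,\cdot\rangle$, their union is $\spec(L)$, and
$\fH_j'$ is the spectral subspace of $L$ for $\sigma_j'$. This proves (ii)
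and (iii).
\end{proof}

\begin{remark}
The Krein space geometry described in \cite{AMS} is visible in Step~2. The
identity $S^*JS=J$ makes $\fH_0'$ and $\fH_1'$ orthogonal for
$[\cdot,\cdot]$, and $(-1)^j[x,x]=(Gx,x)\ge M^{-1}\|x\|^2$ on $\fH_j'$.
The operators $K_0$ and $Z$ coincide with the Riccati solution and the
block diagonal form of $L$ in \cite{AMS}. Here they come out at the end,
from an explicit formula in $S$.
\end{remark}

The two-dimensional example used in \cite{AMS} to show that the theorem is
sharp also shows that Lemma~\ref{LU} is sharp in case (S).

\begin{example}
Let $\fH_0=\fH_1=\bbC$, $A_0=-A_1=d/2$, and $B=b\in(0,d/2)$. Put
$\omega=\sqrt{d^2/4-b^2}$. Then $S=L/\omega$, and $G=JS$ has the
eigenvalues $(d/2\pm b)/\omega=M^{\pm1}$. Hence $\|S\|=M$,
$\tan\Theta_j=k$, and $\spec(L)=\{\pm(d/2-r)\}$.
\end{example}

\section{A complement: perturbations of norm less than $d/2$}
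\label{SecHalf}

In case (G), Theorem~\ref{Main} stops at $\|V\|=d/\pi$. The introduction
of \cite{AMS} asks whether similarity survives for $d/\pi\le\|V\|<d/2$.
The open problems of \cite{AMS,AMT} were one motivation for the basis
theorem of Motovilov and Shkalikov \cite{MotS}, but we know of no
published answer to this question. The argument below gives one, without
sharp constants. It combines the idea of spectral points of definite type
\cite{LMM} with resolvent integrals of the kind used in the similarity
criteria of \cite{vC,Nab}.

\begin{theorem}\label{Half}
Assume Hypothesis~\ref{HV} and $\|V\|<d/2$. Then $L$ is similar to a
self-adjoint operator.
\end{theorem}

\begin{proof}
Put $\gamma=d-2\|V\|>0$. For $z\in\bbC$ let $s(z)=1$ if
$\dist(z,\sigma_1)\ge d/2$, and $s(z)=-1$ otherwise. We claim that for
$u=u_0\oplus u_1\in\Dom(A)$
\begin{equation}\label{type}
\gamma\|u\|^2\le d\cdot s(z)[u,u]+4\|u\|\,\|(L-z)u\|.
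\end{equation}
If $s(z)=1$, then
$\frac d2\|u_1\|\le\|(A_1-z)u_1\|\le\|V\|\|u_0\|+\|(L-z)u\|$. Multiply by
$4\|u_1\|$ and use $2\|u_1\|^2=\|u\|^2-[u,u]$ and
$2\|u_0\|\|u_1\|\le\|u\|^2$. If $s(z)=-1$, then $\dist(z,\sigma_0)\ge d/2$
and the indices exchange roles.

Since $[Lu,u]$ is real, $|\Img z|\,|[u,u]|\le\|u\|\,\|(L-z)u\|$. For
nonreal $z$, \eqref{type} therefore gives
$\gamma\|u\|\le(4+d/|\Img z|)\|(L-z)u\|$. The same holds for $L^*=JLJ$.
Hence $\spec(L)\subset\bbR$. Fix $\varepsilon=\gamma/8$. The resolvent
$R(z)=(L-z)^{-1}$ is uniformly bounded for $|\Img z|\ge\varepsilon$, and
the identities
\[
R(z)=(I-R(z)V)(A-z)^{-1},\qquad(A-z)^{-1}=(I+(A-z)^{-1}V)R(z)
\]
show that $\|R(z)x\|$ and $\|(A-z)^{-1}x\|$ are uniformly comparable
there. By the spectral theorem,
$\int_\bbR\|(A-\lambda-i\eta)^{-1}x\|^2d\lambda=\pi\|x\|^2/|\eta|$ for
real $\eta\ne0$. So the functions
$F_x^\pm(\lambda)=R(\lambda\pm i\varepsilon)x$ have norms in
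$L_2(\bbR;\fH)$ comparable to $\|x\|$, and they belong to the Hardy
classes $H^2$ of opposite half-planes. By the Paley--Wiener theorem they
are orthogonal.

It follows that $F_x=F_x^+-F_x^-$ has norm comparable to $\|x\|$, and that
the function
$(L-\lambda)F_x(\lambda)=i\varepsilon(F_x^+(\lambda)+F_x^-(\lambda))$ has
norm $\varepsilon\|F_x\|_{L_2}$. Define
\[
\langle x,y\rangle=\int_\bbR s(\lambda)\,[F_x(\lambda),F_y(\lambda)]\,
d\lambda.
\]
Integrating \eqref{type} with $z=\lambda$, $u=F_x(\lambda)$ and using the
Cauchy--Schwarz inequality, we find
\[
\frac{\gamma}{2d}\,\|F_x\|_{L_2}^2\le\langle x,x\rangle
\le\|F_x\|_{L_2}^2.
\]
Thus $\langle\cdot,\cdot\rangle$ is an equivalent inner product. The
operator $L$ is symmetric in it, because $F_{Lx}=LF_x$ for $x\in\Dom(A)$.
Having real spectrum, $L$ is self-adjoint in this product.
\end{proof}

\begin{example}
Take the $\mathcal{PT}$-symmetric oscillator of \cite[Section~6]{AMS}.
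Here $Au=\frac12(-u''+x^2u)$ on $L_2(\bbR)$, $J$ is the parity operator,
and $V$ is multiplication by $ib(x)$, with $b$ real, odd, and bounded.
This is case (G) with $d=1$. Theorem~\ref{Main} applies for
$\|b\|_\infty<1/\pi$, and Theorem~\ref{Half} extends the similarity to
$\|b\|_\infty<1/2$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AL} V.~M. Adamjan and H.~Langer, \emph{Spectral properties of a
class of rational operator valued functions}, J. Operator Theory
\textbf{33} (1995), 259--277.

\bibitem{AMS} S.~Albeverio, A.~K. Motovilov, and A.~A. Shkalikov,
\emph{Bounds on variation of spectral subspaces under $J$-self-adjoint
perturbations}, Integral Equations Operator Theory \textbf{64} (2009),
455--486; arXiv:0808.2783.

\bibitem{AMT} S.~Albeverio, A.~K. Motovilov, and C.~Tretter, \emph{Bounds
on the spectrum and reducing subspaces of a $J$-self-adjoint operator},
Indiana Univ. Math. J. \textbf{59} (2010), 1737--1776; arXiv:0909.1211.

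\bibitem{BDK} R.~Bhatia, C.~Davis, and P.~Koosis, \emph{An extremal
problem in Fourier analysis with applications to operator theory},
J. Funct. Anal. \textbf{82} (1989), 138--150.

\bibitem{BDM} R.~Bhatia, C.~Davis, and A.~McIntosh, \emph{Perturbation of
spectral subspaces and solution of linear operator equations}, Linear
Algebra Appl. \textbf{52/53} (1983), 45--67.

\bibitem{vC} J.~A. van Casteren, \emph{Operators similar to unitary or
selfadjoint ones}, Pacific J. Math. \textbf{104} (1983), 241--255.

\bibitem{DK} C.~Davis and W.~M. Kahan, \emph{The rotation of eigenvectors
by a perturbation.~III}, SIAM J. Numer. Anal. \textbf{7} (1970), 1--46.

\bibitem{LMM} H.~Langer, A.~Markus, and V.~Matsaev, \emph{Locally definite
operators in indefinite inner product spaces}, Math. Ann. \textbf{308}
(1997), 405--424.

\bibitem{MenS} R.~Mennicken and A.~A. Shkalikov, \emph{Spectral
decomposition of symmetric operator matrices}, Math. Nachr. \textbf{179}
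(1996), 259--273.

\bibitem{MotS} A.~K. Motovilov and A.~A. Shkalikov, \emph{Unconditional
bases of subspaces related to non-self-adjoint perturbations of
self-adjoint operators}, arXiv:1701.06296 (2017).

\bibitem{Nab} S.~N. Naboko, \emph{Conditions for similarity to unitary and
self-adjoint operators}, Funct. Anal. Appl. \textbf{18} (1984), 13--22.

\bibitem{Ph} R.~S. Phillips, \emph{The extension of dual subspaces
invariant under an algebra}, Proc. Internat. Sympos. Linear Spaces
(Jerusalem, 1960), Jerusalem Academic Press, 1961, 366--398.

\bibitem{SN47} B.~Sz.-Nagy, \emph{On uniformly bounded linear
transformations in Hilbert space}, Acta Sci. Math. (Szeged) \textbf{11}
(1947), 152--157.

\bibitem{SN53} B.~Sz.-Nagy, \emph{\"Uber die Ungleichung von H.~Bohr},
Math. Nachr. \textbf{9} (1953), 255--259.

\bibitem{Ves} K.~Veseli\'c, \emph{On spectral properties of a class of
$J$-selfadjoint operators.~I, II}, Glasnik Mat. \textbf{7} (1972),
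229--248, 249--254.

\end{thebibliography}

\end{document}
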